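# Extrapolation cancels the pollution error of linear finite elements for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Wu and Zhang proved that the recovered gradient of the linear finite element solution of the Helmholtz equation has error $O(kh^{1+\alpha}+k^3h^2)$. We refine this bound to an expansion that is uniform in the wave number $k$, under weaker mesh assumptions. It follows that extrapolation over $m$ meshes reduces the leading pollution term from $k^3h^2$ to $(k^3h^2)^m$, and we show that this power is sharp. We also prove that their a posteriori estimator is asymptotically exact uniformly in $k$, which they had observed numerically.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be a strictly star-shaped polygon, let $k\ge1$, and let $u\in H^3(\Omega)$ solve
$$-\Delta u-k^2u=f\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u+iku=g\ \text{ on }\partial\Omega .$$
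Put $\mathcal C_s(u)=\sum_{j=2}^s k^{1-j}|u|_{H^j(\Omega)}$. An unmarked norm of a function is its $L^2$ norm.

### 1.1 Previous results

For elements of degree $p$ and sufficiently regular nontrapping problems, the preasymptotic error bound is $(kh)^p+k(kh)^{2p}$ [1, 2]. The second term is the pollution error.

For the linear element solution $u_h$ and the polynomial preserving recovery (PPR) operator $G_h$ of [3], Du, Wu and Zhang [4, Theorem 4.3] give
$$\|\nabla u-G_hu_h\|\lesssim (kh^{1+\alpha}+k^3h^2)\,C_{u,g}\qquad\text{if }k^3h^2\le C_0. \tag{1}$$
Here $C_{u,g}\ge\mathcal C_3(u)$ also involves two derivatives of $g$. They require all pairs of adjacent triangles to be parallelograms, and all boundary triangles to be isosceles, up to $O(h^{1+\alpha})$.

Related results cover discontinuous elements [5], Robin problems on other meshes [6], and Maxwell's equations [7]. The wave-number-explicit recovery bounds retain the pollution term; see the introduction of [7].

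Experiments in [4] indicate that Richardson extrapolation of $G_hu_h$ reduces pollution and yields an asymptotically exact estimator. To my knowledge, neither claim has been proved. Classical error expansions [8] do not track $k$, and the reliability bounds for residual estimators grow with $k^2h$ [9].

### 1.2 Assumptions

Let $\mathcal T_1$ be a conforming, shape-regular, quasi-uniform triangulation with maximal diameter $h$. Fix $0<\alpha\le1$.

**(M)** There is a fixed partition of $\Omega$ into finitely many simple polygons, each a union of elements. If an edge $ab$ is interior to one of these polygons and $c,c'$ are its opposite vertices, then $|a+b-c-c'|\le Ch^{1+\alpha}$.

The meshes of [4] satisfy (M) with the trivial partition. Uniform refinements of an arbitrary fixed triangulation satisfy (M) with $\alpha=1$. No isosceles condition is imposed.

Obtain $\mathcal T_n$ by dividing each triangle of $\mathcal T_1$ into $n^2$ congruent triangles in the usual way. Let $V_n$, $I_n$ and $u_n$ be the linear element space, nodal interpolation and Galerkin solution on $\mathcal T_n$. We use linear recovery operators $G_n:V_n\to L^2(\Omega)^2$ with the standard properties of PPR [3, 4], uniformly in $n$:

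**(G)** $G_nI_nq=\nabla q$ for quadratic $q$. Also $\|G_nv\|_{L^2(K)}\le C\|\nabla v\|_{L^2(\tilde K)}$ for $K\in\mathcal T_n$, where $\tilde K\supset K$ is an edge-connected patch of boundedly many elements.

Define the extrapolated gradients by
$$\pi_m(\xi)=\prod_{i=1}^{m-1}\frac{4^i\xi-1}{4^i-1}=\sum_{j=0}^{m-1}a_j\xi^j,\qquad \mathcal G_m=\sum_{j=0}^{m-1}a_j\,G_{2^j}u_{2^j}.$$
Thus $\mathcal G_1$ is the recovered gradient in (1), and $\mathcal G_2=(4G_2u_2-G_1u_1)/3$ is the extrapolation tested in [4].

### 1.3 New results

Write
$$\varepsilon=kh,\qquad \theta=k^3h^2,\qquad \ell=\log(e/\varepsilon),\qquad \delta=kh^{1+\alpha}+\ell\,(kh)^2 .$$
We treat two cases.

* **(a)** In general, set $s=3$ and $\mathcal R=\delta+\theta\,(h^\alpha+kh)$.
* **(b)** If $\Omega$ is convex and $u\in H^4(\Omega)$, one may set $s=4$ and $\mathcal R=\delta+k\delta^2$.

**Theorem 1.** Assume (M) and (G). There are $c_0,C>0$, independent of $k,h,u,n,m$, such that the following holds if $\theta\le c_0$. Every $u_n$ exists and is unique. There are functions $y_p$, independent of $n$, with
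$$\Big\|\nabla u-G_nu_n-\sum_{p\ge1}n^{-2p}\nabla y_p\Big\|\le C\mathcal R\,\mathcal C_s(u),\qquad 
\|\nabla y_p\|\le C^p\theta(\theta+\varepsilon)^{p-1}\mathcal C_s(u). \tag{2}$$
For every $m\ge1$,
$$\|\nabla u-\mathcal G_m\|\le C\big[\mathcal R+2^{-m(m-1)}(Ck^3h^2)^m\big]\,\mathcal C_s(u). \tag{3}$$

For $\alpha\ge1/2$ we have $\theta h^\alpha\le(kh^{1+\alpha})^{3/5}(\theta^2)^{2/5}$. So, with no more regularity than in (1), case (a) gives
$$\boxed{\ \|\nabla u-\mathcal G_2\|\lesssim\big[kh^{1+\alpha}+\ell(kh)^2+(k^3h^2)^2\big]\,\mathcal C_3(u).\ }$$
In case (b) with $\alpha=1$, taking $m=O(\sqrt\ell)$ levels gives $\ell(kh)^2+\ell^2k(kh)^4$. Up to logarithms, this is the error bound of quadratic elements.

For $m=1$, (3) gives (1) under weaker hypotheses, with the additional term $\ell(kh)^2$. That term is absorbed by the others if $\alpha<1$ or $h\ge e^{-k}$. We do not remove the logarithm in the remaining regime. The proof in [4] avoids it by bounding a point value by an $H^{1/2}(\partial\Omega)$ norm in the term $I_{2,4}$, which is not valid uniformly in $h$.

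**Theorem 2 (uniform asymptotic exactness).** Assume also that $|u|_{H^2}\ne0$ and $|u|_{H^3}\le C_*k|u|_{H^2}$. For $n=1,2$ and $\theta\le c(C_*)$,
$$\left|\frac{\|\mathcal G_2-\nabla u_n\|}{\|\nabla(u-u_n)\|}-1\right|\le C(C_*)\,\big(\theta+h^\alpha+\ell kh+k^2h^{1+\alpha}\big).$$
If $\alpha\ge1/3$, the right side tends to zero as $k^3h^2\to0$, uniformly in $k$. In particular, $k^2h\to\infty$ is allowed.

**Theorem 3 (sharpness).** Let the meshes be uniform refinements of a fixed triangulation. For each $m$ there are $c_m,\theta_m>0$ and solutions $u=u^{(k)}\in C_c^\infty(\Omega)$ such that
$$\liminf\ \|\nabla u-\mathcal G_m\|/\mathcal C_4(u)\ \ge\ c_m\theta_*^m$$
whenever $k\to\infty$ and $k^3h^2\to\theta_*\in(0,\theta_m)$.

The proof writes the pollution error as the solution of an exact fixed-point equation, and expands the operator in that equation in powers of $n^{-2}$. We borrow three ideas:

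* Adding a smoothing operator to obtain coercivity comes from Galkowski and Spence [2].
* Cancellation across edges follows Bank and Xu [10].
* Chaumont-Frelet and Nicaise [11] showed that corner singularities are weak at high frequency. Lemma 4 is a version of this principle.

## 2. Rescaling and standard facts

Rescale to $D=k\Omega$. The wave number becomes $1$ and $\mathcal T_1$ has size $\varepsilon$. Gradient norms are unchanged, and $\mathcal C_s(u)=\sum_{j=2}^s|u|_j$, where $|\cdot|_j$ and $\|\cdot\|_j$ now denote Sobolev seminorms and norms on $D$. A set as a subscript indicates the $L^2$ norm on that set. By homogeneity we assume $\mathcal C_s(u)\le1$.

Put $\eta=h^\alpha$, so that $\theta=k\varepsilon^2$ and $\delta=\eta\varepsilon+\ell\varepsilon^2\lesssim\varepsilon$. Since $h\le\varepsilon\le\theta^{1/2}$, both $\eta$ and $\varepsilon$ are small when $c_0$ is small. Also $\log(ek)\le2\ell$.

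Implicit constants depend only on $\Omega$ and the constants of §1.2. Trace and extension constants for $H^1(D)$ are uniform in $k\ge1$. All pairings are *bilinear*, and forms are identified with operators. The Helmholtz form
$$B(v,z)=(\nabla v,\nabla z)-(v,z)+i\langle v,z\rangle_{\partial D}$$
is symmetric.

**Stability.** The standard estimate for star-shaped domains [12, 13], after rescaling, says that $B$ is invertible and
$$B(z,\cdot)=(F,\cdot)+\langle g,\cdot\rangle_{\partial D}\quad\Longrightarrow\quad\|z\|_1\lesssim k\|F\|+k^{1/2}\|g\|_{\partial D}. \tag{4}$$

**Local regularity.** Let $r$ be the distance to the vertices of $D$, and let $\rho=\min(1,r)$. If $\Omega$ is convex, put $\beta=0$. Otherwise fix $\beta\in(1-\pi/\vartheta_{\max},\,1/2)$, where $\vartheta_{\max}$ is the largest interior angle.

Suppose $z\in H^1(D)$ satisfies $-\Delta z=F$ and $\partial_{\mathbf n}z+cz=0$, with $c\in\{0,i\}$. Let $D_j=D\cap\{|x-x_0|<j\}$. Uniformly in $x_0\in\overline D$,
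$$\begin{aligned}\|\rho^\beta\nabla^2z\|_{D_1}&\lesssim\|z\|_{H^1(D_2)}+\|F\|_{D_2},\\ 
\sum_{j=3,4}\|\rho^{\beta+j-2}\nabla^jz\|_{D_1}&\lesssim\|z\|_{H^1(D_2)}+\|F\|_{H^1(D_2)}+\|\rho^\beta\nabla^2F\|_{D_2}.\end{aligned}\tag{5}$$
The first line is the localized corner decomposition [14, Chapters 4–5]: $z$ is an $H^2$ function plus a multiple of $r^{\pi/\vartheta}\cos(\pi\varphi/\vartheta)$ at each re-entrant corner of angle $\vartheta$.

The second line follows from the first by covering with discs and half-discs of radius $t\simeq\rho$. On a disc $\mathsf B_t$, use the interior estimate
$$t^{j-2}|z|_{j,\mathsf B_t}\lesssim|z|_{2,\mathsf B_{2t}}+\sum_{i=1}^{j-2}t^i|\Delta z|_{i,\mathsf B_{2t}}.$$
On a half-disc in $\{x_2>0\}$, apply it to the even reflection of $e^{-cx_2}z$.

**Hardy inequalities.** For $p\in\overline D$,
$$\|(\varepsilon+|x-p|)^{-1}\phi\|\lesssim\ell\|\phi\|_1,\qquad\|\rho^{-\beta}\phi\|\lesssim\|\phi\|_1. \tag{6}$$
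Both follow by extension and cutoff from Leray's inequality $\|\phi/(|x|\log(e/|x|))\|\le2\|\nabla\phi\|$ for $H^1_0$ of the unit disc.

**Interpolation.** For a triangle $T$ put
$$\rho_T=\max_T\rho,\qquad [v]_T=\rho_T^{-\beta}\|\rho^\beta\nabla^2v\|_T\le|v|_{2,T}.$$
For $T\in\mathcal T_1$ we have $\rho_T\simeq\varepsilon+\rho$ on $T$. For $K\in\mathcal T_n$, Hölder's inequality and $4\beta<2$ give
$$\|\nabla^2v\|_{L^{4/3}(K)}\lesssim(\varepsilon/n)^{1/2}[v]_K. \tag{7}$$
The space $W^{2,4/3}$ embeds in $C^0\cap H^1$, and $\rho_K\gtrsim\rho_T/n$ for $K\subset T$. The Bramble–Hilbert lemma therefore gives
$$\|v-I_nv\|_T+\varepsilon\|\nabla(v-I_nv)\|_T\lesssim\varepsilon^2[v]_T\qquad(T\in\mathcal T_1,\ n\ge1). \tag{8}$$

## 3. A weighted resolvent estimate

For a small absolute constant $\gamma>0$, fixed in Lemma 5, put
$$\nu=e^{-\gamma r},\qquad\omega=1+(k/\ell)^{1/2}\nu .$$
Then $|\nabla\omega|\le\gamma\omega$ and $\omega^2\lesssim k$.

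**Lemma 4.** $\|\omega B^{-1}\omega\|_{L^2\to L^2}\lesssim k$.

*Proof.* Let $\|\psi\|=1$, extend $\psi$ by zero, and let $W=\frac i4H^{(1)}_0(|\cdot|)*(\nu\psi)$. Since $|H_0^{(1)}(t)|\lesssim t^{-1/2}$, Cauchy–Schwarz gives $|W|\lesssim(1+r)^{-1/2}$. Interior regularity gives the same bound for the $H^2$ norm of $W$ on unit discs. With $g_W=\partial_{\mathbf n}W+iW$, it follows that
$$\|W\|\lesssim k^{1/2},\qquad\|\nu W\|\lesssim1,\qquad\|W\|_{\partial D}+\|g_W\|_{\partial D}\lesssim\ell^{1/2}.$$

Let $Z=B^{-1}(\nu\psi)$. Then $B(W-Z,\cdot)=\langle g_W,\cdot\rangle_{\partial D}$, so (4) gives $\|Z\|\lesssim(k\ell)^{1/2}$. Testing with $\overline{W-Z}$ and taking imaginary parts gives $\|W-Z\|_{\partial D}\le\|g_W\|_{\partial D}$. Hence $\|Z\|_{\partial D}\lesssim\ell^{1/2}$.

If $W'$ is built in the same way from a second unit function $\psi'$, then
$$(\nu Z,\psi')=B(W',Z)-\langle g_{W'},Z\rangle_{\partial D}=(\nu\psi,W')-\langle g_{W'},Z\rangle_{\partial D}=O(\ell).$$
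Thus $\|\nu B^{-1}\|=\|B^{-1}\nu\|\lesssim(k\ell)^{1/2}$ and $\|\nu B^{-1}\nu\|\lesssim\ell$. Expand $\omega B^{-1}\omega$ and use (4). ∎

Let $N=(1-\Delta)^{-1}$ with Neumann boundary conditions, and put
$$M=8N^2,\qquad A=B+M,\qquad L=B^{-1}-A^{-1}.$$
Since $\lambda-2+8\lambda^{-2}\ge\lambda/2$ for $\lambda\ge1$, the spectral theorem gives $\operatorname{Re}A(v,\bar v)\ge\frac12\|v\|_1^2$. Hence the Ritz projection $P_n:H^1\to V_n$ of $A$ is uniformly bounded.

Let $X$ be the Banach space with norm
$$\|z\|_X=\|\omega z\|+\|\omega\nabla z\|+\sum_{j=2}^4\|\omega\rho^{\beta+j-2}\nabla^jz\|.$$

**Lemma 5.** $L$ extends to an operator $X'\to X$ of norm $\lesssim k$.

*Proof.* As operators $H^1\to(H^1)'$, the difference $\omega N^{-1}\omega^{-1}-N^{-1}$ has norm $O(\gamma)$. For small $\gamma$, therefore, $\omega N\omega^{-1}-N=O(\gamma)$ from $(H^1)'$ to $H^1$. Consequently $\omega A\omega^{-1}-A=O(\gamma)$. Fix $\gamma$ so that $\omega N\omega^{-1}$ and $\omega A^{-1}\omega^{-1}$ are uniformly bounded from $(H^1)'$ to $H^1$.

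We claim that $U=A^{-1}N\omega^{-1}$ is uniformly bounded from $L^2$ to $X$. Let $z=U\phi$ with $\|\phi\|=1$. Then $\|\omega z\|_1\lesssim1$, and
$$-\Delta z=F:=z+N\omega^{-1}\phi-8N^2z,\qquad\partial_{\mathbf n}z+iz=0 .$$
The weight $\omega$ varies by a bounded factor on discs of radius $2$, so (5) can be summed with this weight. Its first line, applied to each of the three terms of $F$, gives
$$\|\omega\rho^\beta\nabla^2z\|+\|\omega F\|_1+\|\omega\rho^\beta\nabla^2F\|\lesssim1.$$
Its second line then proves the claim.

Two uses of the resolvent identity give
$$L=A^{-1}(M+MB^{-1}M)A^{-1}=U\big[8\omega^2+64(\omega N\omega^{-1})(\omega B^{-1}\omega)(\omega^{-1}N\omega)\big]U',$$
where $U':X'\to L^2$ is the transpose of $U$. By Lemma 4, the bracket has norm $\lesssim k$ on $L^2$. ∎

## 4. Supercloseness

**Lemma 6.** For $v\in H^3(D)$ and $v_h\in V_n$,
$$|(\nabla(v-I_nv),\nabla v_h)|\lesssim\delta\,\|\nabla^2v\|_1\|\nabla v_h\| .$$

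*Proof.* Two adjacent triangles of $\mathcal T_n$ form either a parallelogram or a scaled copy of an adjacent pair in $\mathcal T_1$. So the parallelogram defect in (M), relative to the mesh size, is $O(\eta)$ on every level. Since $\eta\varepsilon+\varepsilon^2\log(e/\varepsilon)$ increases with $\varepsilon$, it suffices to treat $n=1$.

*Reduction to edges.* Let $\mathbf e$ denote the counterclockwise edge vectors of $T$. There are unique symmetric matrices $C_{T,e}$ with $\sum_eC_{T,e}=0$ such that
$$\int_T\nabla(q-I_1q)=\sum_{e\subset\partial T}(C_{T,e}:\nabla^2q)\,\mathbf e\qquad\text{for all quadratic }q.$$
They are smooth functions of the edge vectors, homogeneous of degree two, and unchanged under rotation of $T$ by $\pi$. In particular $|C_{T,e}|\lesssim\varepsilon^2$.

Let $H_T$ be the mean of $\nabla^2v$ on $T$. Up to $O(\varepsilon^2|v|_3\|\nabla v_h\|)$, the quantity to be estimated is
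$$\sum_T\sum_{e\subset\partial T}(C_{T,e}:H_T)\int_e\partial_tv_h,\qquad\text{where }\Big|\int_e\partial_tv_h\Big|\lesssim\|\nabla v_h\|_T. \tag{9}$$

*Interior edges.* Let $e=T\cap T'$ be interior to a polygon of the partition. The two edge integrals have opposite signs, and (M) gives $|C_{T,e}-C_{T',e}|\lesssim\eta\varepsilon^2$. By Poincaré's inequality,
$$|C_{T,e}:H_T-C_{T',e}:H_{T'}|\lesssim\eta\varepsilon|v|_{2,T}+\varepsilon^2|v|_{3,T\cup T'} .$$
Cauchy–Schwarz bounds the sum over these edges as required.

*Sides.* Let $\Sigma$ be a side of a polygon $D'$ of the partition, with consecutive edges $e_i\subset T_i\subset D'$. Place a mesh vertex interior to $\Sigma$ at the origin, and list its neighbours in $\overline{D'}$ in order as $p_0,\dots,p_J$. By (M),
$$p_{j-1}+p_{j+1}=p_j+O(\eta\varepsilon)\qquad(0<j<J).$$
If $J=2$, then $p_1$ is within $O(\eta\varepsilon)$ of the line through $\Sigma$, contradicting shape regularity for small $\eta$. So $J\ge3$, and adding the first two relations gives $p_3=-p_0+O(\eta\varepsilon)$. The minimum angle condition forces $J=3$.

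Thus the triangle $(p_3,0,p_2)$ is a translate of $(0,p_0,p_1)$ up to $O(\eta\varepsilon)$. The matrices $C_i=C_{T_i,e_i}$ therefore satisfy $|C_{i+1}-C_i|\lesssim\eta\varepsilon^2$.

Interpolate the $C_i$ linearly between edge midpoints, and extend constantly beyond the last midpoints and in the normal direction. The resulting field $\mathsf C$ satisfies $|\mathsf C|\lesssim\varepsilon^2$ and $|\nabla\mathsf C|\lesssim\eta\varepsilon$.

Let $r_0$, $r_1$ and $r_\Sigma$ be the distances to $\Sigma$, to $\partial D'\setminus\Sigma$, and to the endpoints of $\Sigma$. Then $r_0+r_1\gtrsim r_\Sigma$ on $D'$. Put
$$\chi=\min\{1,\ r_1/(r_0+\varepsilon)\},\qquad\psi=\chi\,\mathsf C:\nabla^2v .$$
We have $|\nabla\chi|\lesssim(\varepsilon+r_\Sigma)^{-1}$ on $D'$, and $|1-\chi|\lesssim\varepsilon(\varepsilon+r_\Sigma)^{-1}$ on each $T_i$. So
$$|\nabla\psi|\lesssim\Psi:=\big(\eta\varepsilon+\varepsilon^2(\varepsilon+r_\Sigma)^{-1}\big)|\nabla^2v|+\varepsilon^2|\nabla^3v| ,$$
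and $\|\Psi\|\lesssim\delta\|\nabla^2v\|_1$ by (6). The scaled trace and Poincaré inequalities give
$$\Big|C_i:H_{T_i}-\frac1{|e_i|}\int_{e_i}\psi\Big|\lesssim\varepsilon^{-1}\|\psi-C_i:H_{T_i}\|_{T_i}+\|\nabla\psi\|_{T_i}\lesssim\|\Psi\|_{T_i}.$$
The contribution of $\Sigma$ to (9) is therefore $\int_\Sigma\psi\,\partial_tv_h+O(\|\Psi\|\|\nabla v_h\|)$. Since $\psi$ vanishes on the other sides of $D'$, Green's formula gives
$$\int_\Sigma\psi\,\partial_tv_h=\int_{D'}(\partial_1\psi\,\partial_2v_h-\partial_2\psi\,\partial_1v_h)=O(\|\Psi\|\|\nabla v_h\|).$$
The number of sides is fixed, so the lemma follows. ∎

Define
$$d_n(v)=\|P_nv-I_nv\|_1+\|v-I_nv\|+\|v-I_nv\|_{\partial D}+\|\nabla v-G_nI_nv\|,$$
$$\sigma=(\ell/k)^{1/2}\varepsilon^{1-\beta},\qquad\mu=k\sigma^2=\ell\varepsilon^{2-2\beta}.$$
Since $\beta<1/2$, we have $\ell^2\mu\lesssim\varepsilon$.

**Lemma 7.** $d_n(v)\lesssim\delta\|\nabla^2v\|_1$ for $v\in H^3$, and $d_n(z)\lesssim(\delta+\sigma)\|z\|_X$ for $z\in X$.

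*Proof.* For $v\in H^3$, the last three terms of $d_n(v)$ are $O(\varepsilon^2\|\nabla^2v\|_1)$. This follows from interpolation on elements and edges, the trace inequality, and (G) with the Bramble–Hilbert lemma. For the first term, coercivity gives
$$\|P_nv-I_nv\|_1\lesssim\sup_{v_h\in V_n}|A(v-I_nv,v_h)|/\|v_h\|_1,$$
and Lemma 6 applies.

For rough $v$, (7), (8), (G) and the boundedness of $P_n$ give $d_n(v)\lesssim\varepsilon^{1-\beta}\|\rho^\beta\nabla^2v\|$. Take a smooth cutoff $\chi$ with bounded derivatives, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Then
$$\|\rho^\beta\nabla^2(\chi z)\|\lesssim(\ell/k)^{1/2}\|z\|_X,\qquad\|(1-\chi)z\|_3\lesssim\|z\|_X.$$
Apply the rough bound to $\chi z$ and the first bound to $(1-\chi)z$. ∎

## 5. Expansion of the Ritz error

Let $E_n(v,z)=A(v-P_nv,z)$. Put $\iota=1$ in case (a) and $\iota=0$ in case (b).

**Lemma 8.** There are bilinear forms $Q_1,Q_2$, independent of $n$, such that
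$$E_n=n^{-2}Q_1+n^{-4}Q_2+R_n$$
and, whenever $\|v\|_X=\|z\|_X=1$,
$$\begin{aligned}|Q_1(v,z)|&\lesssim\varepsilon^2+\sigma^2,&|Q_2(v,z)|&\lesssim\varepsilon^3,&|R_n(v,z)|&\lesssim(\delta+\sigma)^2,\\ |Q_1(u,z)|&\lesssim\varepsilon^2,&|Q_2(u,z)|&\lesssim\varepsilon^3,&|R_n(u,z)|&\lesssim\delta(\delta+\sigma)+\iota\varepsilon^3 .\end{aligned}$$
Moreover,
$$|E_n(v,z)|\lesssim\varepsilon^2\|\rho^\beta\nabla^2v\|+(\delta+\sigma)^2. \tag{10}$$

*Proof.* For $T\in\mathcal T_1$ put
$$\Phi_{T,n}(v,z)=\int_T\nabla(v-I_nv)\cdot\nabla(z-I_nz).$$
By (8), $|\Phi_{T,n}(v,z)|\lesssim\varepsilon^2[v]_T[z]_T$. Symmetry and Galerkin orthogonality give
$$E_n(v,z)=A(v-I_nv,z-I_nz)-A(P_nv-I_nv,P_nz-I_nz).$$
Hence, for $v\in X$ or $v=u$,
$$\Big|E_n(v,z)-\sum_T\Phi_{T,n}(v,z)\Big|\lesssim d_n(v)d_n(z). \tag{11}$$
By Lemma 7, this error is within the bounds claimed for $R_n$.

*Two exact identities.* Put the barycentre of $T$ at the origin. For homogeneous quadratics $q,q'$ and a homogeneous cubic $c$,
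$$\Phi_{T,n}(q,q')=n^{-2}\Phi_{T,1}(q,q'),\qquad\Phi_{T,n}(q,c)=n^{-4}\Phi_{T,1}(q,c). \tag{12}$$
Indeed, the $n^2$ subtriangles are $K=b_K+s_KT/n$, where $s_K=\pm1$, $\sum_K s_K=n$ and $\sum_K b_K=0$. The Dirichlet integral is invariant under similarities. Pulling back to $T$, each $K$ contributes $n^{-4}\Phi_{T,1}(q,q')$ to the first expression. It contributes
$$n^{-4}\Phi_{T,1}\big(q,\tfrac12x^{\mathsf T}\nabla^2c(b_K)x\big)+s_Kn^{-5}\Phi_{T,1}(q,c)$$
to the second. Since $\nabla^2c(b_K)$ is linear in $b_K$, summation proves (12).

*The forms.* Call $T$ *far* if $\rho_T=1$, and *near* otherwise. On a far element $\rho\ge1/2$.

Let $v^{(2)}$ be the homogeneous quadratic about the barycentre whose Hessian is the mean of $\nabla^2v$ on $T$. By (7), $|v^{(2)}|_{2,T}\lesssim[v]_T$. On a far element, let $v^{(3)}$ be the homogeneous cubic whose third derivatives are the means of those of $v$, and let $v^{(4)}=v-v^{(2)}-v^{(3)}$. Define
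$$Q_1(v,z)=\sum_T\Phi_{T,1}(v^{(2)},z^{(2)}),\qquad Q_2(v,z)=\sum_{T\text{ far}}\big[\Phi_{T,1}(v^{(2)},z^{(3)})+\Phi_{T,1}(v^{(3)},z^{(2)})\big].$$

*Far elements.* The Hessian of $v^{(3)}$ has mean zero. Poincaré's inequality therefore gives
$$|v^{(j)}|_{2,T}\lesssim\varepsilon^{j-2}|v|_{j,T}\quad(j=2,3,4),\qquad|v^{(4)}|_{2,T}\lesssim\varepsilon|v|_{3,T}.$$
This proves the bounds on $Q_2$ and shows that the far part of $Q_1$ is $O(\varepsilon^2)$.

By (12), the far contribution to the remainder consists of the terms $\Phi_{T,n}(v^{(i)},z^{(j)})$ with $i+j\ge6$. Their sum is $O(\varepsilon^4)$ if $v\in X$ or $v=u\in H^4$. It is $O(\varepsilon^3)$ if $v=u\in H^3$. Note that $\varepsilon^4\le\delta^2$.

*Near elements.* Put $m_T(z)=[z]_T+\rho_T^{-\beta}\|\rho^{\beta+1}\nabla^3z\|_T$. Since $\rho_T\gtrsim\varepsilon$ and $\omega\gtrsim(k/\ell)^{1/2}$ on near elements,
$$\varepsilon^2\sum_{T\text{ near}}m_T(z)^2\lesssim\sigma^2. \tag{13}$$
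For $v,z\in X$, the near parts of $Q_1$ and of $\sum_T\Phi_{T,n}$ are thus $O(\sigma^2)$. This completes the first row of estimates and, with (11), proves (10).

By the second inequality in (6), the near part of $Q_1(u,z)$ is bounded by
$$C\varepsilon^2\|\rho^{-\beta}\nabla^2u\|\,\|\rho^\beta\nabla^2z\|\lesssim\varepsilon^2.$$
Finally, $[z-z^{(2)}]_T\lesssim\varepsilon\rho_T^{-1}m_T(z)$. This follows from Poincaré's inequality if $\rho_T\ge2\varepsilon$, and from $[z^{(2)}]_T\lesssim[z]_T$ otherwise. By (12), the near remainder on $T$ is
$$\Phi_{T,n}(u-u^{(2)},z)+\Phi_{T,n}(u^{(2)},z-z^{(2)})=O\big(\varepsilon^3(|u|_{3,T}+\rho_T^{-1}|u|_{2,T})\,m_T(z)\big).$$
By (6) and (13), these terms sum to $O(\ell\varepsilon^2\sigma)=O(\delta\sigma)$. ∎

## 6. Proof of Theorem 1

Put
$$\tau=\theta+\varepsilon,\qquad\Xi=\delta+k\delta^2+k\delta\sigma+\theta\mu+\iota\theta\varepsilon .$$

**Step 1: $\Xi\lesssim\mathcal R$.** In case (b), $\mu=\ell\varepsilon^2\le\delta$ and $k\delta\sigma\le k\delta^2+\mu$, which suffices.

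In case (a), $k\delta^2\lesssim\theta(\eta^2+\ell^2\varepsilon^2)\lesssim\theta(\eta+\varepsilon)$ and $\theta\mu\lesssim\theta\varepsilon$. Using $\ell^2\mu\lesssim\varepsilon$, we also have
$$k\delta\sigma=\delta(k\mu)^{1/2}\lesssim(\eta\varepsilon+\varepsilon^2)(k\varepsilon)^{1/2}\le(\eta\varepsilon+\varepsilon^2)(1+k\varepsilon)\le\mathcal R .$$

**Step 2: an exact equation.** Regard the forms of Lemma 8 as operators with values in $X'$, and let $K_n=LE_n$. Since $LA=B^{-1}M$,
$$K_nw=B^{-1}M(w-P_nw)\qquad(w\in H^1).$$
Lemmas 5 and 8 give the following bounds for operators on $X$:
$$\|LQ_1\|\lesssim\tau,\qquad\|LQ_2\|\lesssim\theta\varepsilon\le\tau^2,\qquad\|LR_n\|\lesssim k\delta^2+\mu\lesssim\tau. \tag{14}$$
They also give
$$\|LQ_1u\|_X\lesssim\theta,\qquad\|LQ_2u\|_X\lesssim\theta\varepsilon,\qquad\|LR_nu\|_X\lesssim\Xi. \tag{15}$$
For small $c_0$ we therefore have $\|K_n\|\le1/2$ on $X$. So there is a unique $x_n\in X$ with
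$$x_n=K_n(u-x_n). \tag{16}$$
Set $w_n=u-x_n$. For $v_h\in V_n$,
$$B(P_nw_n,v_h)=A(w_n,v_h)-(MP_nw_n,v_h)=B(w_n,v_h)+B(x_n,v_h)=B(u,v_h).$$
Thus $u_n=P_nw_n$ is a Galerkin solution.

For uniqueness, let $v_h$ solve the homogeneous discrete problem. Then $w=A^{-1}Mv_h$ lies in the range of $U$, hence in $X$. It satisfies $P_nw=v_h$ and $Bw=-M(w-P_nw)$. So $w=-K_nw$, which forces $w=0$ and $v_h=0$.

**Step 3: holomorphic dependence on $n^{-2}$.** For complex $t$ let $K(t)=tLQ_1+t^2LQ_2$. By (14), $\|K(t)\|\le1/2$ on a disc $|t|\le c/\tau$. Its radius is at least $2$ when $c_0$ is small. On this disc
$$x(t)=(1+K(t))^{-1}K(t)u=\sum_{p\ge1}t^py_p$$
is holomorphic, and $\|x(t)\|_X\lesssim|t|\theta$ by (15). Cauchy's estimate gives
$$\|y_p\|_X\lesssim\theta(\tau/c)^{p-1}. \tag{17}$$
At $t=n^{-2}$ we have $K_n=K(t)+LR_n$, and so
$$(1+K_n)(x_n-x(t))=LR_n(u-x(t)).$$
By (14) and (15),
$$\|x_n-x(n^{-2})\|_X\lesssim\Xi,\qquad\|x_n\|_X\lesssim\theta+\Xi. \tag{18}$$

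**Step 4: recovery.** Since $\sigma\theta\le k\delta\sigma$ and $\delta+\sigma\lesssim1$, Lemma 7 and (18) give
$$d_n(w_n)\lesssim\delta+(\delta+\sigma)(\theta+\Xi)\lesssim\Xi. \tag{19}$$
By (G),
$$\|\nabla u-G_nu_n-\nabla x_n\|=\|\nabla w_n-G_nP_nw_n\|\lesssim d_n(w_n)\lesssim\Xi. \tag{20}$$
Together with (17) and (18), this proves (2).

**Step 5: extrapolation.** We have $\sum_j a_j=1$. The coefficients alternate in sign, so $\sum_j|a_j|=|\pi_m(-1)|$, which is bounded independently of $m$. Hence
$$\Big\|\nabla u-\mathcal G_m-\sum_{p\ge1}\pi_m(4^{-p})\nabla y_p\Big\|\lesssim\Xi. \tag{21}$$
The coefficient $\pi_m(4^{-p})$ vanishes for $p<m$. For $p\ge m$ it is nonzero, with modulus at most $\prod_{i<m}(4^i-1)^{-1}\lesssim2^{-m(m-1)}$. By (17), the series in (21) has norm
$$\lesssim2^{-m(m-1)}\theta(\tau/c)^{m-1}.$$
If $m=1$ or $\theta\ge\varepsilon$, this is at most $2^{-m(m-1)}(C\theta)^m$. Otherwise it is $\lesssim\theta\tau\lesssim\varepsilon^2\le\mathcal R$. This proves (3). ∎

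## 7. Proof of Theorem 2

Work in case (a), with $\mathcal C_3(u)=1$. For a particular $u$, the pollution error may be much smaller than $\theta$. We therefore prove a relative version of (3).

We have $Bx_n=F_n:=M(w_n-P_nw_n)$, and $\|F_n\|\lesssim\Xi$ by (19). Testing with $\bar x_n$ and taking real parts gives $\|x_n\|\le\|\nabla x_n\|+\|F_n\|$. Then (5) gives
$$\|\rho^\beta\nabla^2x_n\|\lesssim\|\nabla x_n\|+\Xi.$$
By (10), Lemma 5 and (18),
$$\|K_nx_n\|_X\lesssim\theta\|\nabla x_n\|+\Xi .$$
Since $y_1=LQ_1u$, (15) and (16) now give $\|\nabla(x_n-n^{-2}y_1)\|\lesssim\theta\|\nabla x_n\|+\Xi$. For small $\theta$ and $n=1,2$, it follows that
$$\|\nabla(x_n-n^{-2}y_1)\|\lesssim\theta\|\nabla y_1\|+\Xi,\qquad\|\nabla y_1\|\lesssim\|\nabla x_n\|+\Xi. \tag{22}$$

Next, $u-u_n=x_n+(w_n-P_nw_n)$. By (8), (13) and (18),
$$\|w_n-P_nw_n\|_1\lesssim\varepsilon+(\varepsilon+\sigma)\|x_n\|_X\lesssim\varepsilon+\Xi.$$
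So $\|\nabla y_1\|\lesssim\|\nabla(u-u_n)\|+\varepsilon+\Xi$. The term $y_1$ cancels in $\mathcal G_2$, so (20) and (22) yield
$$\|\nabla u-\mathcal G_2\|\lesssim\theta\|\nabla(u-u_n)\|+\mathcal R\qquad(n=1,2). \tag{23}$$

On each element, apply the scaled inequality $\varepsilon|v|_2\lesssim|v|_1+\varepsilon^2|v|_3$ to $v=u-u_n$. Summing gives
$$\varepsilon|u|_2\lesssim\|\nabla(u-u_n)\|+\varepsilon^2|u|_3.$$
After rescaling, the hypothesis reads $|u|_3\le C_*|u|_2$. Hence $\|\nabla(u-u_n)\|\ge c(C_*)\varepsilon$ for small $\varepsilon$.

Divide (23) by $\|\nabla(u-u_n)\|$ and use the triangle inequality. The stated bound follows because $\mathcal R/\varepsilon=h^\alpha+\ell\varepsilon+k^2h^{1+\alpha}+\theta$. The last assertion follows from $h\le\varepsilon\le\theta^{1/2}$ and $k^2h^{1+\alpha}=\theta^{2/3}h^{\alpha-1/3}$. ∎

## 8. Proof of Theorem 3

Constants in this section may depend on $m$. Fix a nonzero smooth function $b$, compactly supported inside one triangle of the fixed triangulation. On $D$ define
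$$v_p(x)=k^{-1}e^{ix_1}(\partial_1^pb)(x/k)\quad(0\le p\le m),\qquad u=v_m .$$
The supports lie at distance $\gtrsim k$ from the vertices, so $\|v_p\|_4+\|v_p\|_X\lesssim1$. Along the sequence, $\varepsilon\to0$, $\Xi\to0$ and $\|\nabla v_0\|\to\|b\|_{L^2(\Omega)}$.

Every element meeting these supports is a translate of $\pm\varepsilon T_0$, for one fixed triangle $T_0$. On these elements
$$\Phi_{T,1}(q,q')=\varepsilon^2|T|\,\mathfrak q(\nabla^2q,\nabla^2q')$$
for quadratics $q,q'$, where $\mathfrak q$ is a fixed form that is positive definite on real symmetric matrices.

Let $q_0=\mathfrak q(e_1e_1^{\mathsf T},e_1e_1^{\mathsf T})>0$. For $\|z\|_X=1$, Poincaré's inequality and two integrations by parts give
$$Q_1(v_p,z)=\varepsilon^2\int_D\mathfrak q(\nabla^2v_p,\nabla^2z)+O(\varepsilon^3)=\varepsilon^2q_0\,(v_p,z)+O\big(\varepsilon^2(\varepsilon+k^{-1})\big).$$
Direct differentiation shows that, for $p\ge1$,
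$$v_p=\tfrac{ik}2Bv_{p-1}+O_{L^2}(k^{-1}).$$
Also $LBv_{p-1}=v_{p-1}-A^{-1}Bv_{p-1}$, and
$$A^{-1}Bv_{p-1}=U\big(\omega(1-\Delta)Bv_{p-1}\big)=O_X(k^{-1}).$$
Lemma 5 therefore gives
$$LQ_1v_p=\tfrac i2q_0\theta\,v_{p-1}+o_X(1).$$

By (14) and (15), $LQ_1$ stays bounded and all terms containing $LQ_2$ tend to zero. The coefficient of $t^m$ in $x(t)=\sum_{j\ge1}(-1)^{j-1}K(t)^ju$ is thus
$$y_m=(-1)^{m-1}\big(\tfrac i2q_0\theta_*\big)^mv_0+o_X(1).$$
Since $\pi_m(4^{-m})\ne0$, (17) and (21) give
$$\liminf\|\nabla u-\mathcal G_m\|\ge c\,\theta_*^m-C\theta_*^{m+1}.$$
As $\mathcal C_4(u)\lesssim1$, the theorem follows for sufficiently small $\theta_m$. ∎
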